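\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\DeclareMathOperator{\flux}{flux}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Rapid Mixing of the Wang--Swendsen--Koteck\'y Dynamics\\ on the Torus and on Quadrangulated Surfaces}
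\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Wang--Swendsen--Koteck\'y (WSK) dynamics for proper $3$-colorings mixes in polynomial time on the $N\times N$ torus for every even $N$. This critical model has been the main test case for the algorithm since its introduction in 1989. Bounding its mixing time was posed as an open problem by Wang, Yoshida and Zhang (2026).

More generally, the mixing time is $2^{O(\eta)}n^6$ on every $n$-vertex bipartite quadrangulation of a surface of Euler genus $\eta$. It is $O(n^3)$ on every connected plane graph whose bounded faces are quadrilaterals. The degrees are arbitrary, and on these graphs Glauber dynamics can be reducible or exponentially slow. The proof transfers a Poincar\'e inequality from the worm process for square ice to the WSK dynamics. Its main step is a counting argument that removes the defects of a worm state while keeping chosen clusters intact.

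We also prove that the mixing time on the even torus is $\Omega(\log N)$. Thus the conjectured constant bound is false for the worst-case mixing time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Uniform proper $3$-colorings of the square lattice are a basic example of a critical spin system with hard constraints. They are the ground states of the three-state Potts antiferromagnet and are locally equivalent to square ice. Wang, Swendsen and Koteck\'y~\cite{WSK89,WSK90} proposed a cluster algorithm for Potts antiferromagnets, and observed that on this model it shows no sign of critical slowing down. Low-temperature simulations on periodic lattices of side up to $1536$ point to the same conclusion~\cite{FS99,Sok01}.

With three colors, the algorithm is the following Markov chain.

\begin{definition}[WSK dynamics]
Let $\Omega=\Omega(G)$ be the set of proper colorings $\chi:V\to\Z_3$ of a graph $G=(V,E)$, and let $I_c(\chi)=\chi^{-1}(c)$. One step chooses $c\in\Z_3$ uniformly. Then, on each component of $G-I_c(\chi)$ independently, it exchanges the two other colors with probability $1/2$.
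\end{definition}

The chain is reversible for the uniform distribution $\mu$ on $\Omega$. We write $\Trel$ for its inverse spectral gap and $\Tmix$ for its worst-case mixing time to total variation distance $1/4$.

\medskip\noindent
\textbf{Challenges for analyzing the WSK dynamics on the torus.}
The chain is irreducible on bipartite graphs~\cite{BH97,FS99}, but it is reducible on some non-bipartite tori~\cite{LS93}. It is exponentially slow on some bipartite graphs and on some planar graphs~\cite{LV05}. General rapid-mixing theorems for colorings, such as~\cite{CV25,Yan26}, need more colors than the maximum degree. Wang, Yoshida and Zhang~\cite{WYZ26} recently introduced colorwise tensorization of entropy and used it to prove $O(\log n)$ mixing on chordal and outerplanar graphs. With three colors, those graphs have treewidth at most two. They asked for an upper bound on the even torus.

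For local chains, polynomial mixing is known on simply connected regions of $\Z^2$ with fixed boundary colors~\cite{LRS01,RT00} and on rectangles with free boundary~\cite{GMP04}; see~\cite{PR26} for a recent account. On the torus, however, local moves preserve the winding of the height function, so Glauber dynamics is reducible. Ice configurations can be sampled by other methods~\cite{MW96,CLL19}, but these pass through defective states that are not colorings. This leaves the following question.

\begin{center}
\emph{Does the WSK dynamics mix rapidly on the critical model for which it is best known?}
\end{center}

\subsection{Our Contributions}
We show that it does, and that the reason is topological.

\subsubsection{Rapid Mixing on Surfaces}

\begin{theorem}[The even torus]\label{thm:torus}
For even $N\ge4$, the WSK dynamics for $3$-colorings of $\Z_N^2$ has $\Trel=O(N^7)$ and $\Tmix=O(N^9)$.
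\end{theorem}

\begin{theorem}[Quadrangulated surfaces]\label{thm:surface}
Let $G$ be a connected bipartite graph on $n\geq2$ vertices.
\begin{enumerate}
\item If $G$ is a plane graph and every bounded face is bounded by a $4$-cycle, then $\Trel=O(n^2)$ and $\Tmix=O(n^3)$.
\item Suppose $G$ is cellularly embedded in a closed surface of Euler genus $\eta$, orientable or not, and all but $\ell$ faces are bounded by $4$-cycles. Then $\Trel\le 2^{O(\eta+\ell+1)}n^5$ and $\Tmix\le 2^{O(\eta+\ell+1)}n^6$.
\end{enumerate}
\end{theorem}

Part (1) covers all simply connected regions, with free boundary, of the square lattice, the diced lattice and every rhombus tiling. Part (2) stays polynomial with $O(\log n)$ handles and holes. Both theorems follow from one combinatorial statement.

\begin{definition}[Square structure]\label{def:structure}
Let $G$ be a connected simple bipartite graph with white vertices $W$ and black vertices $B$. A \emph{square structure} consists of a family $\cF$ of $4$-cycles, called \emph{squares}, and closed walks $\gamma_1,\dots,\gamma_b$, such that
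\begin{itemize}
\item every edge lies in at most two squares, and
\item the squares and the walks generate the integer cycle space $H_1(G;\Z)$.
\end{itemize}
We write $Z$ for the set of black vertices visited by the walks, and $\kappa=|Z|$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $C$ such that, on every graph with $n\ge2$ vertices and a square structure, the WSK dynamics for $3$-colorings satisfies
\[
\Trel\le C^{b+1}\,n^2(1+\kappa)^3 .
\]
\end{theorem}

In the language of~\cite{WYZ26}, this is the variance form of approximate colorwise tensorization.

\begin{remark}[Global moves and genus]
The graph $K_{2,k}$ quadrangulates the sphere. Glauber dynamics needs time $2^{\Omega(k)}$ on it, since a vertex of degree $k$ can be recolored only when all its neighbors agree. So Theorem~\ref{thm:surface} has no single-site analogue.

The dependence on the genus cannot be polynomial. For even $k$, the graph $K_{k,k}$ quadrangulates a surface of genus $O(k^2)$~\cite{Rin65}. About half of its $3$-colorings use two colors on the black side, and a WSK step leaves this set with probability at most $2^{1-k}$.
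\end{remark}

\subsubsection{A Lower Bound}
In~\cite{WYZ26}, the numerical evidence is phrased as a conjecture that the mixing time on the even torus is $O(1)$. In that form the conjecture is false.

\begin{theorem}[Lower bound on the even torus]\label{thm:lower}
For all large even $N$, the WSK dynamics for $3$-colorings of $\Z_N^2$ has $\Tmix\ge\frac14\log_2N$.
\end{theorem}

The simulations measure autocorrelation times at equilibrium. The corresponding conjecture, $\Trel=O(1)$, is not settled here.

\subsection{Technical Overview}
The gradient of a $3$-coloring is an ice configuration. We use the classical representation of ice by a spin field $\tau$ on the white vertices and a spin field $\sigma$ on the black vertices~\cite{Rys63,Lis22}. Given $\tau$, the field $\sigma$ is constant on certain clusters. We show that the colorings with a given $\tau$ are exactly the $3$-colorings of a graph with at most $b$ independent cycles. The outerplanar theorem of~\cite{WYZ26} then shows that the WSK dynamics is as fast, up to a factor $C^{b+1}$, as the chain that resamples $\sigma$ and $\tau$ alternately.

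To bound that chain we use the worm process, whose states are ice configurations with at most two defects. The plan of passing from a worm process to a cluster dynamics is due to Guo and Jerrum~\cite{GJ18}, who used it for the Ising model. There, each worm move lifts to a single-edge move of the random-cluster chain. Here a defect twists \emph{both} spin fields, and a worm move lifts only to a cluster flip in a twisted configuration. Such a flip is not a move of our chain.

The main new step, Lemma~\ref{lem:removal}, deals with this. We freeze the clusters that are being flipped and count the ways to fill in everything else. The twisted fillings lie in a few cosets of a binary group, and the same group generates untwisted fillings. The frozen clusters can be read off from any untwisted filling, so no pair of colorings is charged too often.

On a surface there is a second difficulty: an ice configuration comes from a coloring only if its flux vanishes modulo $3$. We reserve $O(b)$ clusters to act as check digits. A Chevalley--Warning type bound shows that all such congruences cost only $2^{O(b)}$.

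For the lower bound, we follow bands of three monochromatic diagonals. They are exponentially unlikely at equilibrium, yet a suitable band survives $t$ steps with probability at least $2^{-t}$.

\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:prelim} collects notation and basic tools.
\item Section~\ref{sec:spins} derives Theorems~\ref{thm:torus}, \ref{thm:surface} and~\ref{thm:main} from an inequality for the two spin fields.
\item Section~\ref{sec:worm} proves that inequality.
\item Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.
\item Section~\ref{sec:conclusion} lists open problems.
\end{itemize}

\section{Preliminaries and Notation}\label{sec:prelim}

Until the end of Section~\ref{sec:worm}, $G$ has $n\ge2$ vertices, $m$ edges and a fixed square structure. We write $A\lesssim A'$ if $A\le C^{b+1}A'$ for an absolute constant $C$. The cycle space has rank $m-n+1\le|\cF|+b$, and $|\cF|\le m/2$. Hence $m\le 2(n+b)\lesssim n$.

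\subsection{Variances and Relaxation Times}
For a real function $f$ and a finite set $S$, let
\[
\cV(f;S)=\min_{a\in\mathbb R}\sum_{x\in S}(f(x)-a)^2 .
\]
This is $|S|$ times the variance of $f$ on $S$. If $S_1,S_2,\dots$ are disjoint subsets of $S$, then $\sum_i\cV(f;S_i)\le\cV(f;S)$.

A \emph{$c$-class} is the set of all proper colorings with a given value of $I_c$. Put
\[
\cD_G(f)=\sum_{c\in\Z_3}\ \sum_{c\text{-classes }Q}\cV(f;Q).
\]
The WSK transition matrix is the average of the three projections $\E_\mu[\,\cdot\mid I_c]$. It is therefore positive semidefinite, and its Dirichlet form is $\cD_G(f)/(3|\Omega|)$. By~\cite[Theorem 12.4]{LP17} and $|\Omega|\le3^n$,
\begin{equation}\label{eq:rel}
\cV(f;\Omega)\le K\,\cD_G(f)\ \text{ for all }f
\quad\Longrightarrow\quad \Trel\le3K,\quad \Tmix=O(nK).
\end{equation}

We use one result of~\cite{WYZ26}. Their Lemma 4.5, for three colors, states that on every outerplanar graph
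\[
\Ent_\mu[f]\le\frac{1}{1-\log2}\sum_c\E_\mu\big[\Ent_\mu[f\mid I_c]\big]\qquad\text{for all }f\ge0 .
\]
Applying it to $1+\varepsilon f$ and letting $\varepsilon\to0$ gives the following.

\begin{lemma}[\cite{WYZ26}]\label{lem:outer}
If $\Gamma$ is outerplanar, then $\cV(f;\Omega(\Gamma))\le4\,\cD_\Gamma(f)$ for all $f$.
\end{lemma}

The next lemma extends a variance bound from a set that is easy to reach.

\begin{lemma}\label{lem:extend}
Let $S,T\subseteq\Omega$, let $c$ be a color, and let $0<\delta\le1$. Suppose every $c$-class $Q$ that meets $T$ satisfies $|Q\cap S|\ge\delta|Q|$. Then
$\cV(f;T)\le\frac3\delta\big(\cV(f;S)+\cD_G(f)\big)$.
\end{lemma}

\begin{proof}
Let $a$ and $a_Q$ be the means of $f$ on $S$ and on $Q$. For a class $Q$ meeting $T$,
\[
\delta|Q|(a_Q-a)^2\le |Q\cap S|(a_Q-a)^2\le 2\cV(f;Q)+2\sum_{\chi\in Q\cap S}(f(\chi)-a)^2 .
\]
Insert this into $\sum_{\chi\in Q}(f(\chi)-a)^2=\cV(f;Q)+|Q|(a_Q-a)^2$ and sum over $Q$.
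\end{proof}

\subsection{Functions of Independent Signs}
Let $\varepsilon$ be uniform on $\{\pm1\}^k$, and let $\varepsilon^i$ be $\varepsilon$ with coordinate $i$ negated. By the Efron--Stein inequality, every real function $\psi$ satisfies
\begin{equation}\label{eq:ES}
\E(\psi(\varepsilon)-\psi(-\varepsilon))^2\le4\Var\psi\le\sum_i\E(\psi(\varepsilon)-\psi(\varepsilon^i))^2 .
\end{equation}
The following counting bound goes back to Olson~\cite{Ols69}. We include its short proof.

\begin{lemma}\label{lem:count}
Let $d\in\{3,4\}$. Consider $r$ affine congruences modulo $d$, with integer coefficients, in $k$ variables from $\{0,1\}$ or from $\{\pm1\}$. If there is a solution, then there are at least $2^{k-(d-1)r}$ solutions.
\end{lemma}

\begin{proof}
We may take $0/1$ variables. Write the congruences as $\ell_j\equiv0$, and let $p$ be the prime dividing $d$. The polynomial $\prod_j\binom{\ell_j+d-1}{d-1}$ is integer-valued, and it is nonzero modulo $p$ exactly at the solutions. Its multilinear expansion has integer coefficients and degree at most $(d-1)r$. Reduce the expansion modulo $p$ and pick a monomial of largest degree. However we fix the variables outside this monomial, the remaining multilinear polynomial is nonzero. So each such assignment extends to a solution.
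\end{proof}

\subsection{Ice States and Flux}
A \emph{form} is a function $s$ from $E$ to a commutative ring, by default $\Z$. For a closed walk $\gamma$, let $s(\gamma)$ be the sum of $s$ over the steps from white to black minus the sum over the steps from black to white. The form is \emph{closed} if $s(\phi)=0$ for every square $\phi$. Its \emph{flux} is
\[
\flux(s)=(s(\gamma_1),\dots,s(\gamma_b)).
\]
It is \emph{exact} if $s=dh$ for some function $h$ on $V$, where $dh(xy)=h(y)-h(x)$ for $x\in W$ and $y\in B$. By Definition~\ref{def:structure}, a form is exact if and only if it is closed and has zero flux.

An \emph{ice state} is a closed form with values $\pm1$, and $\cI$ denotes the set of ice states. The \emph{gradient} $\nabla\chi\in\{\pm1\}^E$ of a coloring is defined by $\nabla\chi\equiv d\chi\pmod3$. For functions $\tau$ on $W$ and $\rho$ on $B$, put $(\tau\otimes\rho)(xy)=\tau(x)\rho(y)$. If a square $\phi$ has white corners $x,x'$ and black corners $y,y'$, then
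\begin{equation}\label{eq:square}
(\tau\otimes\rho)(\phi)=\pm(\tau(x)-\tau(x'))(\rho(y)-\rho(y')).
\end{equation}

\begin{fact}\label{fact:ice}
\begin{enumerate}
\item The map $\chi\mapsto\nabla\chi$ is three-to-one from $\Omega$ onto the ice states with flux $\equiv0\pmod3$.
\item An ice state has flux $\equiv0\pmod4$ if and only if it equals $\tau\otimes\sigma$ for some $\tau\in\{\pm1\}^W$ and $\sigma\in\{\pm1\}^B$. The pair $(\tau,\sigma)$ is unique up to a common sign.
\end{enumerate}
\end{fact}

\begin{proof}
(1) The number $\nabla\chi(\phi)$ is even, divisible by $3$ and at most $4$ in absolute value, so it is $0$. An ice state is a gradient exactly when it is exact over $\Z_3$. It then determines $\chi$ up to an additive constant.

(2) Write $s=1-2t$ with $t\in\{0,1\}^E$. Then $s(\gamma)=-2t(\gamma)$ for every closed walk $\gamma$. So $\flux(s)\equiv0\pmod 4$ if and only if $t$ is exact over $\Z_2$, which is the stated factorization. Uniqueness holds because $G$ is connected.
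\end{proof}

\section{Two Spin Fields for the WSK Dynamics}\label{sec:spins}

In this section we reduce Theorem~\ref{thm:main} to a statement about the spin fields. Let
\[
\Sigma=\big\{(\tau,\sigma)\in\{\pm1\}^W\times\{\pm1\}^B:\ \tau\otimes\sigma\text{ is closed and }\flux(\tau\otimes\sigma)\equiv0\!\!\pmod 3\big\},
\]
and let $\Sigma_\tau=\{\sigma:(\tau,\sigma)\in\Sigma\}$. The forms $\tau\otimes1$ and $1\otimes\sigma$ are exact, so every $\tau$ and every $\sigma$ occurs in $\Sigma$. We view a function $g$ of $\sigma$ also as a function on $\Sigma$, and put
\[
\cE(g)=\sum_\tau\cV(g;\Sigma_\tau).
\]

\begin{proposition}[Poincar\'e inequality for the spin fields]\label{prop:spin}
Every $g:\{\pm1\}^B\to\mathbb R$ satisfies $\cV(g;\Sigma)\lesssim n^2(1+\kappa)^3\,\cE(g)$.
\end{proposition}

The proposition is proved in Section~\ref{sec:worm}. To apply it, we need to show that the WSK dynamics can resample $\sigma$ given $\tau$.

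\subsection{The Cluster Graph}
Fix $\tau$. A square is a \emph{wall} of $\tau$ if $\tau$ differs on its two white corners. Join the two black corners of every wall. The components of the resulting graph on $B$ are the \emph{clusters} of $\tau$. By~\eqref{eq:square}, $\tau\otimes\rho$ is closed if and only if $\rho$ is constant on each cluster.

The \emph{cluster graph} $\Gamma_\tau$ has one edge for each cluster $K$, with ends $K^+$ and $K^-$. For every white vertex $x$, we identify the ends $K^{\tau(x)}$ of all clusters $K$ that contain a neighbor of $x$. The resulting vertex is denoted by $[x]$. Thus $\Gamma_\tau$ is a connected bipartite multigraph.

We use the following terms for a connected multigraph $\Gamma$. Its \emph{cycle rank} is $|E(\Gamma)|-|V(\Gamma)|+1$. If $\Gamma$ is not a tree, its \emph{core} is what remains after repeatedly deleting vertices of degree one. The \emph{branch vertices} are those of degree at least three in the core; if the core is a cycle, we pick one of its vertices instead. The branch vertices cut the core into paths and cycles, called \emph{threads}. If the cycle rank is at most $b$, there are at most $3b$ threads.

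\begin{lemma}[Structure of the cluster graph]\label{lem:cluster}
Let $\Omega_\tau$ be the set of colorings whose gradient is $\tau\otimes\sigma$ for some $\sigma$.
\begin{enumerate}
\item There is a bijection $\Omega(\Gamma_\tau)\to\Omega_\tau$ that maps each $c$-class of $\Gamma_\tau$ into a $c$-class of $G$.
\item The cycle rank of $\Gamma_\tau$ is at most $b$.
\item As $K$ ranges over the clusters, $\flux(\tau\otimes\mathbf 1_K)$ takes at most $3b+1$ values up to sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Work over $\mathbb Q$ or $\Z_3$, and let $\rho$ be constant on clusters. We claim that the solutions $h$ of $dh=\tau\otimes\rho$ are in bijection with the functions $H$ on $V(\Gamma_\tau)$ that satisfy
\begin{equation}\label{eq:H}
H(K^-)-H(K^+)=2\rho(K)\qquad\text{for every cluster }K .
\end{equation}
Given $H$, set $h(x)=H([x])$ for $x\in W$, and $h(y)=\frac12(H(K^+)+H(K^-))$ for $y\in K$. Conversely, a solution $h$ is constant on each cluster, because the black corners of a wall have a common white neighbor. Set $H(K^\pm)=h(K)\mp\rho(K)$. Then $H(K^{\tau(x)})=h(x)$ whenever $x$ has a neighbor in $K$, so $H$ respects the identifications. The two maps are inverse to each other.

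(1) Take the ring $\Z_3$ and let $\rho$ range over the $\pm1$-valued functions. Then $H$ ranges over the proper colorings of $\Gamma_\tau$, and $h$ ranges over $\Omega_\tau$. Each cluster receives the color missing from its two ends. Hence $I_c(H)$ determines $I_c(h)$.

(2) Over $\mathbb Q$, the kernel of the linear map $\rho\mapsto\flux(\tau\otimes\rho)\in\mathbb Q^b$ consists of those $\rho$ for which~\eqref{eq:H} is solvable. This subspace has dimension $|V(\Gamma_\tau)|-1$, so its codimension is the cycle rank.

(3) Let $H$ be twice the indicator of a vertex set of $\Gamma_\tau$. Then~\eqref{eq:H} defines a function $\rho$ that is $\pm1$ on the edges leaving the set and $0$ elsewhere, and $\flux(\tau\otimes\rho)=0$. An edge outside the core is by itself the boundary of a vertex set, so its flux vector is zero. The same holds for every edge if $\Gamma_\tau$ is a tree. Two edges of one thread also form such a boundary, so their flux vectors agree up to sign.
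\end{proof}

\begin{lemma}[Bipartite graphs of small cycle rank]\label{lem:sparse}
If $\Gamma$ is a connected bipartite multigraph of cycle rank at most $b$, then $\cV(f;\Omega(\Gamma))\lesssim\cD_\Gamma(f)$.
\end{lemma}

\begin{proof}
Trees are covered by Lemma~\ref{lem:outer}. Otherwise, call one side of the bipartition positive. At each end of each thread, take the end vertex if it is positive, and its neighbor on the thread if not. This gives a set $T$ of at most $6b$ positive vertices.

Identify $T$ to a single vertex and merge parallel edges. The core becomes a union of cycles and edges that share only this vertex, and the rest of the graph consists of pendant trees. So the quotient is outerplanar. Its colorings form the set $S_0$ of colorings of $\Gamma$ that are constant on $T$. Its $c$-classes are the nonempty intersections of $S_0$ with $c$-classes of $\Gamma$. Lemma~\ref{lem:outer} gives $\cV(f;S_0)\le4\cD_\Gamma(f)$.

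Let $S_1$ be the set of colorings that do not use color $1$ on $T$. In any $2$-class, each two-colored component meeting $T$ has color $0$ on its positive side with probability $1/2$, independently. So at least a fraction $2^{-6b}$ of the class lies in $S_1$. In the same way, a $1$-class that meets $S_1$ has at least a fraction $2^{-6b}$ in $S_0$. Two applications of Lemma~\ref{lem:extend} finish the proof.
\end{proof}

The last paragraph is a quantitative form of the argument for irreducibility on bipartite graphs~\cite{BH97,FS99}.

\subsection{Proofs of the Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:spin}]
Write $\cD=\cD_G$. By~\eqref{eq:rel}, it suffices to show $\cV(f;\Omega)\lesssim n^2(1+\kappa)^3\cD(f)$.

\emph{Step 1: symmetrization.} Exchanging two colors globally preserves every class of the third color. So it changes $f$ by at most $2\sqrt{\cD(f)}$ in the Euclidean norm on $\mathbb R^\Omega$. Let $\bar f$ be the average of $f$ over all permutations of the colors. Then $\sum_\chi(f-\bar f)^2\le16\cD(f)$, and $\cD(\bar f)\le\cD(f)$ by convexity. We may therefore assume $f=\bar f$. In particular, $f$ depends only on the gradient, and so it defines a function on $\Sigma$.

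\emph{Step 2: flux modulo $4$.} Let $\Omega^*$ be the set of colorings whose gradient has flux $\equiv0\pmod4$. A $0$-class is parametrized by one sign for each component of $G-I_0$. Every edge meets exactly one component, and flipping that component negates the gradient of the edge. So the flux is an integer linear function of the signs.

The class contains the coloring in which every component has color $1$ on its white vertices and color $2$ on its black vertices. The gradient of this coloring is $dh$, where $h$ equals the color, except that $h=3$ on white vertices of color $0$. Its flux is therefore zero. By Lemma~\ref{lem:count}, at least a fraction $8^{-b}$ of the class lies in $\Omega^*$. Lemma~\ref{lem:extend} and Fact~\ref{fact:ice} give
\begin{equation}\label{eq:star}
\cV(f;\Omega)\lesssim\cV(f;\Omega^*)+\cD(f)=\tfrac32\cV(f;\Sigma)+\cD(f).
\end{equation}

\emph{Step 3: resampling one field.} Let $f_W(\tau)$ be the mean of $f$ on $\Sigma$ given $\tau$, and let $g(\sigma)$ be its mean given $\sigma$. The sets $\Omega_\tau$ are disjoint, except that $\Omega_\tau=\Omega_{-\tau}$. By Lemmas~\ref{lem:cluster} and~\ref{lem:sparse},
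\[
\sum_\Sigma(f-f_W)^2=\tfrac13\sum_\tau\cV(f;\Omega_\tau)\lesssim\sum_\tau\cD_{\Gamma_\tau}(f)\le2\cD(f).
\]
Exchanging the roles of white and black gives $\sum_\Sigma(f-g)^2\lesssim\cD(f)$. Hence $\cE(g)\le\sum_\Sigma(g-f_W)^2\lesssim\cD(f)$. By Proposition~\ref{prop:spin},
\[
\cV(f;\Sigma)=\cV(g;\Sigma)+\sum_\Sigma(f-g)^2\lesssim n^2(1+\kappa)^3\,\cD(f).
\]
Together with~\eqref{eq:star}, this proves the theorem.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:torus} and~\ref{thm:surface}]
Take the faces bounded by $4$-cycles as the squares. For a plane graph the bounded faces generate $H_1(G;\Z)$, so $b=\kappa=0$. On $\Z_N^2$, add one row and one column, so $b=2$ and $\kappa\le N$. On a general surface, the quotient of $H_1(G;\Z)$ by the face boundaries is the first homology group of the surface, which is generated by $\eta$ elements. Take closed walks representing them, together with the boundaries of the $\ell$ exceptional faces. Then $b=\eta+\ell$ and $\kappa\le n$. Now apply Theorem~\ref{thm:main} and $\Tmix=O(n\Trel)$.
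\end{proof}

\section{Lifting the Worm Process}\label{sec:worm}

We now prove Proposition~\ref{prop:spin}. We first prove a Poincar\'e inequality for functions on worm states. We then build such a function from $g$ and bound its increments by $\cE(g)$.

\subsection{A Poincar\'e Inequality for the Worm Process}
Split every edge into two \emph{halves}. Each square containing the edge owns one half, and different squares own different halves. A half with no owner is \emph{free}.

A \emph{worm state} assigns $\pm1$ to every half, subject to two conditions. First, $w(\phi)=0$ for every square $\phi$, where $w(\phi)$ is computed from the four halves that $\phi$ owns. Second, at most two edges have unequal halves. These edges are the \emph{defects} of $w$. Let $\cW_\Delta$ be the set of worm states with defect set $\Delta$, so that $\cW_\emptyset=\cI$.

A \emph{move} is either a set of two halves owned by one square, or a single free half. We write $w\to w'$ if $w$ and $w'$ are worm states that differ exactly on a move.

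The next lemma uses the two-copy encoding of Jerrum and Sinclair~\cite{JS89}, which was applied to the six-vertex model in~\cite{CLL19}.

\begin{lemma}\label{lem:worm}
Every real function $F$ on worm states satisfies
\[
\cV(F;\cI)\le\frac{\max_\Delta|\cW_\Delta|}{|\cI|}\sum_{w\to w'}(F(w)-F(w'))^2 .
\]
\end{lemma}

\begin{proof}
For $s,s'\in\cI$, let $D$ be the set of halves on which they differ. Each half of a square $\phi$ contributes $\pm1$ to $s(\phi)$. Since $s(\phi)=s'(\phi)=0$, the contributions of the halves in $D$ sum to zero. So these halves can be split into pairs with opposite contributions. There are two ways to do this if all four halves lie in $D$, and one way otherwise. Let $j(D)$ be the number of squares of the first kind. For each choice $\pi$ of pairs at all squares, give the triple $(s,s',\pi)$ weight $2^{-j(D)}$.

The pairs of $\pi$ and the free halves in $D$ partition $D$ into moves. For each edge whose halves lie in $D$, link the two moves containing its halves. The resulting multigraph is a disjoint union of paths and cycles, which we call \emph{strands}. For a set $J$ of moves, let $s^J$ be $s$ negated on those moves. Then $s^J(\phi)=0$ for all squares. The defects of $s^J$ are the edges that link $J$ to its complement.

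Negating a whole strand in both $s$ and $s'$ gives a triple with the same $D$, the same $\pi$ and the same weight. Negating all strands exchanges $s$ and $s'$. Applying~\eqref{eq:ES} on each orbit of these operations gives
\begin{equation}\label{eq:strands}
\sum_{s,s'}(F(s)-F(s'))^2\le\sum_{(s,s',\pi)}2^{-j(D)}\sum_{\text{strands }P}(F(s)-F(s^P))^2 .
\end{equation}

Order the moves of each strand $P$ cyclically along the strand, by a rule that depends only on $P$. Start at any move and apply the moves in this order. This leads from $s$ to $s^P$ through worm states, since a cyclic interval of moves has at most two links to its complement. Apply Cauchy--Schwarz to each such path and average over the $|P|$ starting moves. The result is
\[
(F(s)-F(s^P))^2\le\sum_{\text{starting moves}}\ \sum_{\text{steps }w\to w'}(F(w)-F(w'))^2 .
\]

It remains to bound the total weight with which a given step $w\to w'$ occurs. Suppose $w=s^J$, and put $\tilde w=(s')^J$. The states $w$ and $\tilde w$ have the same defect set $\Delta$ and differ exactly on $D$. The pairs of $\pi$ still have opposite contributions in $w$. So, given $w$ and $\tilde w$, there are at most $2^{j(D)}$ choices of $\pi$.

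Given also $\pi$, the strand $P$ is the one containing the move from $w$ to $w'$. Exactly one subset of $P$ avoids this move and is linked to its complement precisely by $\Delta$. This determines $J$, and hence $s$, $s'$ and the starting move. The total weight of the step is therefore at most $|\cW_\Delta|$. The left side of~\eqref{eq:strands} equals $2|\cI|\,\cV(F;\cI)$, and the lemma follows.
\end{proof}

\subsection{From Worm States to Black Spins}
Let $w$ be a worm state. On the halves of a square with white corners $x,x'$ and black corners $y,y'$, the condition $w(\phi)=0$ reads
\begin{equation}\label{eq:rule}
w(xy)-w(x'y)=w(xy')-w(x'y').
\end{equation}
The square is a \emph{wall} of $w$ if the two sides are nonzero. \emph{Clusters} are defined from the walls as before, and $k(w)$ denotes their number. For $w=\tau\otimes\sigma$, these are the walls and clusters of $\tau$. Note that either black corner suffices to tell whether a square is a wall.

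A cluster is \emph{good} if it contains no endpoint of a defect. All but at most two clusters are good. A cluster is \emph{marked} if it meets $Z$.

For a good cluster $K$, let $w_K$ be the form that equals $w$ on the edges meeting $K$ and $0$ elsewhere. It is closed by~\eqref{eq:rule}, since a square with exactly one corner in $K$ is not a wall. Each visit of a closed walk to $K$ contributes $0$ or $\pm2$. So $\flux(w_K)$ has even entries, and it is zero if $K$ is unmarked.

We now attach to $w$ a white field $\tau_w$ and a distribution $\lambda_w$ on black fields. All arbitrary choices are made once for each $w$.

\medskip\noindent\textbf{The white field.}
Modulo $4$, the vectors $\flux(w_K)$ lie in a group isomorphic to $\Z_2^b$. Their sum is therefore also a sum of at most $b$ of them. So we can discard at most $b$ marked good clusters such that the family $\cA(w)$ of remaining good clusters satisfies
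\[
\sum_{K\in\cA(w)}\flux(w_K)\equiv0\pmod4 .
\]
If this already holds for all good clusters together, we discard none.

Take the form $\sum_{K\in\cA(w)}w_K$ and put the value $1$ on all other edges. What we have added is $d\mathbf 1_{B'}$, where $B'$ is the set of black vertices outside the members of $\cA(w)$. So the result is an ice state with flux $\equiv0\pmod4$. Let $\tau_w$ be its white factor from Fact~\ref{fact:ice}. It has the following property.

\begin{itemize}
\item[(P1)] If $y$ lies in a member of $\cA(w)$, then $x\mapsto w(xy)$ agrees with $\tau_w$ on the neighbors of $y$, up to a common sign. In particular, the members of $\cA(w)$ are clusters of $\tau_w$.
\end{itemize}

\medskip\noindent\textbf{The distribution of the black field.}
For $K\in\cA(w)$, let $u_K=\flux(\tau_w\otimes\mathbf 1_K)$. Sort the marked members of $\cA(w)$ into \emph{types} according to $u_K$ up to sign. By Lemma~\ref{lem:cluster}(3), there are at most $3b+1$ types. Within a type, write $u_K=\varepsilon_Ku$ with $\varepsilon_K=\pm1$ and a common vector $u$.

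A set of these clusters is \emph{balanced} if, in each type, the sum of its signs $\varepsilon_K$ is divisible by $3$. In each type we \emph{reserve} two clusters, or all of them if there are fewer. The other marked members of $\cA(w)$ are \emph{active}.

The subset sums of two signs cover all residues modulo $3$. So any set of active clusters can be made balanced by adding reserved clusters. In each type, we do this by a fixed rule that depends only on the residue and adds nothing when the residue is $0$. Let $\cM(w)$ be the family of balanced sets obtained in this way, each identified with its union in $B$. It is in bijection with the family of all sets of active clusters.

To sample $\sigma\sim\lambda_w$, choose $M\in\cM(w)$ uniformly and set $\sigma=-1$ on $M$. Give each unmarked good cluster an independent uniform sign. Set $\sigma=+1$ everywhere else. Let $\Lambda_w$ be the support of $\lambda_w$.

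\begin{itemize}
\item[(P2)] Every $\sigma\in\Lambda_w$ is constant on the clusters of $w$ and belongs to $\Sigma_{\tau_w}$.
\item[(P3)] $\lambda_w(\sigma)\le2^{7b+4-k(w)}$ for every $\sigma$.
\end{itemize}

For (P2), write $\tau_w\otimes\sigma=\tau_w\otimes1-2\sum_{K:\sigma(K)=-1}\tau_w\otimes\mathbf 1_K$. The first term is exact, and the others are closed by (P1). Unmarked clusters carry no flux and $M$ is balanced, so the total flux vanishes modulo $3$.

For (P3), the active clusters and the unmarked good clusters receive independent uniform signs. There are at most $2+b+2(3b+1)=7b+4$ other clusters.

Finally, we define the lift of $g$ by
\[
F(w)=\E_{\sigma\sim\lambda_w}[g(\sigma)].
\]

\subsection{Bounding the Increments}
For $Y\subseteq B$, let $U(w,Y)$ be the union of the clusters of $w$ that meet $Y$. Define $U(\tau,Y)$ in the same way. Let $\sigma^U$ be $\sigma$ negated on $U$. With $U=U(w,Y)$, put
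\[
R_Y(w)=\sum_{\sigma:\ \sigma,\,\sigma^U\in\Lambda_w}\lambda_w(\sigma)\,\big(g(\sigma)-g(\sigma^U)\big)^2 .
\]
Proposition~\ref{prop:spin} follows from the next two lemmas, which are proved afterwards.

\begin{lemma}[Removing the defects]\label{lem:removal}
For every defect set $\Delta$ and every $Y\subseteq B$,
\[
\sum_{w\in\cW_\Delta}R_Y(w)\lesssim\cE(g)
\qquad\text{and}\qquad |\cW_\Delta|\lesssim|\cI| .
\]
\end{lemma}

\begin{lemma}[The effect of one move]\label{lem:move}
Let $w\to w'$. Let $X$ be the set of black corners of the square that owns the move. For a free half, let $X$ consist of the black endpoint of its edge. Then
\[
(F(w)-F(w'))^2\lesssim\sum_Y\big(R_Y(w)+R_Y(w')\big),
\]
where $Y$ ranges over the singletons in $X$ and the subsets of $Z$ of size at most three.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:spin}]
Group the steps $w\to w'$ according to the defect set of $w$ and the move. There are $O(m)$ moves. If $w$ has two defects, then the move must contain a half of one of them, which leaves $O(1)$ choices. So there are $O(m^2)$ groups.

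Within a group, the set $X$ and the defect set of $w'$ are fixed, and $w$ and $w'$ determine each other. By Lemmas~\ref{lem:move} and~\ref{lem:removal}, each group contributes $\lesssim(1+\kappa)^3\cE(g)$ to the sum in Lemma~\ref{lem:worm}. Therefore
\begin{equation}\label{eq:F}
\cV(F;\cI)\lesssim n^2(1+\kappa)^3\,\cE(g).
\end{equation}

Now let $(\tau,\sigma)\in\Sigma$ and $w=\tau\otimes\sigma$. No cluster of $w$ is discarded, so $\tau_w=\pm\tau$ and $\Lambda_w\subseteq\Sigma_\tau$. Also $|\Sigma_\tau|\le2^{k(w)}$. Let $a_\tau$ be the mean of $g$ on $\Sigma_\tau$. By Jensen's inequality and (P3),
\[
(F(w)-a_\tau)^2\lesssim\cV(g;\Sigma_\tau)/|\Sigma_\tau| .
\]
Summing over $\Sigma$ and using $\sum_\Sigma(g(\sigma)-a_\tau)^2=\cE(g)$, we get
\[
\sum_{(\tau,\sigma)\in\Sigma}\big(g(\sigma)-F(\tau\otimes\sigma)\big)^2\lesssim\cE(g).
\]
The map $\Sigma\to\cI$ is at most two-to-one. Hence $\cV(g;\Sigma)\lesssim\cE(g)+\cV(F;\cI)$, and~\eqref{eq:F} completes the proof.
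\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:removal}]
We prove that every nonnegative function $\Phi$ of two black fields satisfies
\begin{equation}\label{eq:removal}
\sum_{w\in\cW_\Delta}2^{-k(w)}\sum_{\sigma:\ \sigma,\,\sigma^{U(w,Y)}\in\Lambda_w}\Phi\big(\sigma,\sigma^{U(w,Y)}\big)
\le2^{5b}\sum_\tau\ \sum_{\sigma:\ \sigma,\,\sigma^{U(\tau,Y)}\in\Sigma_\tau}\Phi\big(\sigma,\sigma^{U(\tau,Y)}\big).
\end{equation}
This implies the lemma. First take $\Phi(\sigma,\sigma')=(g(\sigma)-g(\sigma'))^2$. For fixed $\tau$, the map $\sigma\mapsto\sigma^{U(\tau,Y)}$ is an involution, so the inner sum on the right is at most $4\cV(g;\Sigma_\tau)$. With (P3), this gives the first claim. Next take $Y=\emptyset$ and $\Phi=1$. With (P3), this gives $|\cW_\Delta|\lesssim|\Sigma|\le2|\cI|$.

To prove~\eqref{eq:removal}, consider a pair $(w,\sigma)$ on the left, and let $U=U(w,Y)$. Both $\sigma$ and $\sigma^U$ lie in $\Lambda_w$, so all clusters in $U$ belong to $\cA(w)$. The \emph{record} of the pair consists of
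\begin{itemize}
\item the field $\sigma$ and the set $U$, and
\item for each $y\in U$, the values of $w$ on the edges at $y$, up to a common sign.
\end{itemize}
The record determines the value of $\Phi$.

Fix a record that occurs, say for the pair $(w_0,\sigma)$. Let $L$ be the group of all $\alpha\in\{\pm1\}^W$ such that
\begin{itemize}
\item $\alpha$ agrees on the white corners of each square whose black corners have different $\sigma$, and
\item $\alpha$ is constant on the neighbors of each $y\in U$.
\end{itemize}
Thus $L$ consists of the sign functions that are constant on the blocks of a partition of $W$. We compare both sides of~\eqref{eq:removal} with $|L|$.

\medskip\noindent
\emph{The states $w$ with this record have $\sum_w2^{-k(w)}\le2^b|L|$.}
The product of two states in $\cW_\Delta$ takes the same value on both halves of every edge. So it is a sign function on $E$. By~\eqref{eq:rule}, its product around every square is $+1$.

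Split the states $w$ with the given record into at most $2^b$ groups, according to the products of $ww_0$ along $\gamma_1,\dots,\gamma_b$. Fix a state $w_1$ in one group. For any $w$ in that group, $ww_1$ has product $+1$ along every closed walk. Hence $ww_1=\alpha\otimes\beta$ for some sign functions $\alpha$ on $W$ and $\beta$ on $B$.

We check that $\alpha\in L$. A square whose black corners have different $\sigma$ is a wall of neither $w$ nor $w_1$, by (P2). So $\alpha$ agrees on its white corners. For $y\in U$, the function $ww_1$ is constant on the edges at $y$. So $\alpha$ is constant on the neighbors of $y$.

Two states of the group with the same $\alpha$ differ by multiplying all edges at each $y\in B$ by a sign $\rho(y)$. They have the same walls, and~\eqref{eq:rule} forces $\rho$ to be constant on each cluster. So for each $\alpha$ there are at most $2^k$ such states, where $k$ is their common number of clusters. Their total weight is at most $1$, which proves the bound.

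\medskip\noindent
\emph{At least $2^{-4b}|L|$ pairs $(\tau,\sigma)$ on the right reproduce this record.}
Let $\tau=\alpha\tau_{w_0}$ with $\alpha\in L$. By (P1) and the definition of $L$, the field $\tau$ shows the recorded pattern around every $y\in U$. Hence $\tau$ and $w_0$ have the same walls among the squares that meet $U$, and so $U(\tau,Y)=U$.

If $\sigma$ differs on the black corners of a square, then both $\tau_{w_0}$ and $\alpha$ agree on its white corners. So $\tau\otimes\sigma$ is closed. Since $U$ is a union of clusters of $\tau$, the form $\tau\otimes\sigma^U$ is closed too.

Therefore $\sigma,\sigma^U\in\Sigma_\tau$ holds exactly when both fluxes vanish modulo $3$. These are $2b$ linear congruences in the signs that $\alpha$ gives to the blocks. By (P2), $\alpha=1$ is a solution. Lemma~\ref{lem:count} gives at least $2^{-4b}|L|$ solutions.

\medskip
Given $Y$, the pair $(\tau,\sigma)$ determines the record. So different records produce different pairs, and summing over the records proves~\eqref{eq:removal}.
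\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:move}]
The move can change the wall status only of the square that owns it. It can change the defect status only of edges that meet $X$. So $w$ and $w'$ have the same clusters away from $X$, and the same ones among these are good.

We first show that $\cM_0=\cM(w)\cap\cM(w')$ is large. An active cluster of $w$ that is not an active cluster of $w'$ either meets $X$, or is one of the at most $7b+4$ marked clusters of $w'$ that are not active. So all but $7b+6$ active clusters of $w$ are active in both states. The same holds for $w'$.

A set of common active clusters that is balanced for both $w$ and $w'$ belongs to $\cM_0$, because no reserved cluster is added to it. Being balanced for both states is a system of at most $6b+2$ congruences modulo $3$, and the empty set solves it. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:overlap}
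|\cM(w)|\lesssim|\cM_0|\qquad\text{and}\qquad|\cM(w')|\lesssim|\cM_0| .
\end{equation}

For $M\in\cM(w)$, let $F(w,M)$ be the mean of $g$ under $\lambda_w$ given $M$. Let $F_0(w,M)$ be the same mean, given also that the unmarked good clusters meeting $X$ have sign $+1$. For $M\in\cM_0$ we have $F_0(w,M)=F_0(w',M)$, since the two conditional distributions coincide.

Compare $F(w)$ and $F(w')$ with this common value, and average over $M\in\cM_0$. By~\eqref{eq:overlap}, $(F(w)-F(w'))^2$ is bounded, in the sense of $\lesssim$, by
\begin{equation}\label{eq:two}
\E_M\big(F(w)-F(w,M)\big)^2+\E_M\big(F(w,M)-F_0(w,M)\big)^2
\end{equation}
plus the same expression for $w'$. Here $M$ is uniform on $\cM(w)$.

The first term of~\eqref{eq:two} is the variance of a function of the independent signs of the active clusters. Changing the sign of an active cluster $K$ negates $\sigma$ on $K$ and on at most two reserved clusters, and the new field again lies in $\Lambda_w$. All these clusters are marked. So their union is $U(w,Y)$ for some $Y\subseteq Z$ with $|Y|\le3$. For fixed $\sigma$, different clusters $K$ give different sets $Y$. By~\eqref{eq:ES} and Jensen's inequality, the first term is at most $\sum_{Y\subseteq Z,\,|Y|\le3}R_Y(w)$.

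For the second term, at most two unmarked good clusters meet $X$. Set their signs to $+1$ one at a time. Each change either does nothing or negates $\sigma$ on $U(w,\{y\})$ for some $y\in X$, and it stays inside $\Lambda_w$. Before each change, the law of $\sigma$ is at most $2\lambda_w$. By Jensen's inequality, the second term is at most $4\sum_{y\in X}R_{\{y\}}(w)$.
\end{proof}

\section{A Lower Bound on the Even Torus}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. For $i\in\Z_N$, let $D_i=\{(p,q)\in\Z_N^2:p+q=i\}$ be the $i$th diagonal. Every edge joins consecutive diagonals, and $D_i\cup D_{i+1}$ induces a cycle. A coloring has a \emph{band at $i$} if $D_{i-1}$, $D_i$ and $D_{i+1}$ are monochromatic and have three different colors. The distinguishing event is that some band exists.

\begin{lemma}[Bands are rare at equilibrium]\label{lem:band}
Under $\mu$, the probability that some band exists is at most $2N\cdot2^{-N}$.
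\end{lemma}

The lemma is proved at the end of the section.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Start from the coloring that gives $D_i$ the color $i\bmod3$ for $0\le i\le N-2$, and gives $D_{N-1}$ a color used on neither adjacent diagonal. Condition on the colors $c_1,c_2,\dots$ that the successive steps hold fixed.

We follow the positions $i\equiv1\pmod4$ with $1\le i\le N-3$. Their triples of diagonals are disjoint. Call $i$ \emph{alive at time $t$} if, at every time $t'\le t$, there is a band at $i$ whose middle color is not $c_{t'+1}$. Let $A_t$ be the number of alive positions. The initial middle colors cycle through $\Z_3$, so $A_0\ge N/8$ for large $N$.

Suppose $i$ is alive at time $t$. Then one outer diagonal of its band has color $c_{t+1}$. The other two diagonals lie in a single component of $G-I_{c_{t+1}}$. So the band survives the next step, and the coin of this component decides which of two colors ends up in the middle. At least one of these colors differs from $c_{t+2}$. Hence $i$ stays alive with probability at least $1/2$.

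Delete the outer diagonals of color $c_{t+1}$ of all alive bands. What remains splits into runs of consecutive diagonals, with no edges between different runs. The two other diagonals of an alive band lie at an end of a run. So each component decides the fate of at most two positions. Given the past, $A_{t+1}$ therefore has mean at least $A_t/2$ and variance at most $A_t/2$. By Chebyshev's inequality,
\[
\Pr[A_{t+1}<A_t/4\mid\text{past}]\le8/A_t .
\]
Let $T=\lfloor\frac14\log_2N\rfloor$. With probability at least $1-64T/\sqrt N$, we have $A_t\ge4^{-t}N/8\ge\sqrt N/8$ for all $t\le T$. So a band exists at time $T$ with probability $1-o(1)$, whatever the colors $c_1,c_2,\dots$ are. By Lemma~\ref{lem:band}, the total variation distance from $\mu$ at time $T$ is $1-o(1)$. Hence $\Tmix>T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
Fix $i$, and let $\chi$ have a band at $i$ with colors $a,a',a''$ on $D_{i-1},D_i,D_{i+1}$. Exchange $a$ and $a''$ on all $\{a,a''\}$-components that meet $D_{i+1}$. Since $N$ is even, $D_{i-1}$ and $D_{i+1}$ lie on the same side of the bipartition. These components have color $a''$ on that side, so they avoid $D_{i-1}$.

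Both outer diagonals now have color $a$, and we may recolor $D_i$ with $a'$ and $a''$ in $2^N$ ways. The resulting coloring determines $a$. Once $a'$ is also known, we can undo both operations. So every coloring arises from at most two choices of $\chi$, and a band at $i$ has probability at most $2\cdot2^{-N}$. Sum over $i$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusion}

We have shown that the three-color WSK dynamics mixes in polynomial time on all bipartite quadrangulations of bounded genus. On the even torus, its mixing time lies between $\Omega(\log N)$ and $O(N^9)$. Several questions remain.

\begin{itemize}
\item Is the relaxation time on the even torus bounded, as the simulations suggest? Our proof charges each position of the defects separately. It therefore makes little use of the fact that one WSK step updates many clusters at once.
\item Does the three-color dynamics mix rapidly on every planar bipartite graph, or on the square lattice at every positive temperature? Large faces and monochromatic edges allow the height function to wind, and our bound is exponential in the number of places where this can happen.
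\item Four-colorings of planar bipartite graphs also have a six-vertex representation, which was recently used to count them approximately~\cite{PR26}. Does the four-color WSK dynamics mix rapidly on all such graphs? We do not know an analogue of Lemma~\ref{lem:removal} for four colors.
\end{itemize}

\end{document}
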